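\documentclass[aps,prd,11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact entanglement of Hawking modes in expanding cavities and its two thermal thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically, with no cutoff in the number of modes, the entanglement produced in the expanding cavity that Montes-Armenteros and Olmedo simulated as an analogue of Hawking radiation. For large accelerations we obtain in closed form the logarithmic negativity between a Hawking mode and the rest of the field, at any initial temperature. The cavity acts on each mode as a beam splitter fed by a thermal state and a one-mode squeezed vacuum. At and above twice the Hawking temperature, the negativity of every mode is exponentially small in the acceleration. It vanishes exactly at a second temperature, which we compute. This critical temperature is finite and is the same for all modes, whereas in the simulations it grows almost linearly with the number of modes. Below it every finite set of modes is entangled with the rest, and above it the field is a mixture of coherent states. For an initial vacuum, the negativity and the high-energy content of the partner modes decay exponentially with frequency. For a general trajectory, a finite critical temperature exists if and only if the ray-tracing map of the cavity is real analytic.
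\end{abstract}

\maketitle

\section{Introduction}

Hawking radiation \cite{Hawking} is thermal because each emitted quantum is entangled with a partner that a distant observer does not see. Whether an experiment can certify this entanglement depends on how much of it is produced, where the partners end up, and how much noise it tolerates. Moving mirrors reproduce the effect in flat spacetime \cite{DF} and make the partners accessible \cite{HSU}. A cavity with one moving boundary, which can be built with superconducting circuits, was proposed in Refs.~\cite{GGOS,GOS} as an analogue of a black hole that bounces into a white hole.

Montes-Armenteros and Olmedo \cite{MO} studied the entanglement in this model by integrating $N\le1024$ modes and extrapolating in $N$. They found that Hawking-partner pairs are close to two-mode squeezed states with few energetic particles. For small accelerations their logarithmic negativity decays roughly as $\omega^{-2}$. They also found that initial thermal noise destroys the entanglement between one mode and the rest at a critical temperature that grows almost linearly with $N$. Taken to the limit, this would make the critical temperature of the field theory infinite. To our knowledge, none of these quantities has been obtained analytically.

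Thermal thresholds are known when the dynamics couples a few modes at a time \cite{Bruschi,Busch,ABK}. In particular, Ref.~\cite{Bruschi} gives twice an effective temperature, multiplied by the redshift, for a two-mode squeezer. Good, Linder and Wilczek \cite{GLW} computed the spectrum of a single mirror with a similar time-symmetric motion, and Ref.~\cite{Lin} analyzes the squeezing and partners of single mirrors. Partners in mixed Gaussian states were constructed in Ref.~\cite{Agullo}. These works do not determine the negativity in the cavity, where infinitely many modes are coupled.

In this work we solve that problem without truncation. The cavity grows from length $L_0$ to $L_1=L_0+\epsilon$, and its Hawking temperature is $T_H=\kappa/2\pi$. Let $E_J(T)$ be the logarithmic negativity between the $out$ mode of frequency $\omega=\omega_J$ and all other modes, for initial temperature $T$. We prove the following for $\kappa L_0\ge2$ and $\epsilon>0$.
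\begin{enumerate}
\item Let $\kappa L_0\to\infty$ with $p=\epsilon/L_1$ and $T/T_H<2$ fixed, and with $\omega/\kappa$ in a compact subset of $(0,\infty)$. Then
\begin{align}\label{main}
E_J(T)={}&\frac12\arccosh\Big[\coth\frac\omega T+4p(1-p)\Big(\coth\frac{\omega}{2T_H}-\coth\frac\omega T\Big)\Big]\nonumber\\
&-\frac12\arccosh\Big[\coth\frac\omega T\Big]+O\Big(\frac{\log\kappa L_0}{\kappa L_0}\Big).
\end{align}
\item For all $J$ and all $T\ge2T_H$,
\begin{equation}\label{small}
E_J(T)\le3\kappa L_0\,e^{-4\kappa L_0}.
\end{equation}
\item There is a temperature $T_c$, independent of $J$, such that $E_J(T)>0$ exactly when $T<T_c$. It is given exactly by Eq.~\eqref{thetac} below, and
\begin{equation}\label{Tc}
T_c=\frac{\kappa}{2(1+\vartheta)\arcsin e^{-\kappa\epsilon}},\qquad|\vartheta|\le4e^{-4\kappa L_0}.
\end{equation}
\item For all $J$ and $T$,
\begin{equation}\label{UV}
\tanh(E_J/2)\le e^{-\pi\omega_J/2\kappa}.
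\end{equation}
\end{enumerate}
We also characterize the trajectories that have a finite critical temperature. No numerical simulation is used.

Section~\ref{sec:field} describes the field by ray tracing. Section~\ref{sec:gauss} derives a formula for the negativity and relates separability to analyticity. Section~\ref{sec:partner} concerns the partner mode. We solve the expanding cavity in Sec.~\ref{sec:cavity} and conclude in Sec.~\ref{sec:concl}. Two appendices contain the technical estimates. We set $\hbar=c=k_B=1$.

\section{A scalar field in a box with a moving boundary}\label{sec:field}

Consider a massless scalar field with Dirichlet boundaries at $0$ and $g(t)>0$. We assume that $g$ is smooth, that $|\dot g|<1$, and that $g$ tends to $L_0$ in the past and to $L_1$ in the future, exponentially fast together with its derivatives. Following Moore \cite{Moore}, the field is the difference of a left-moving and a right-moving wave. Their common profile $\chi$ is constant along each light ray through all its reflections.

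A ray that hits the moving boundary at time $t$ arrives with label $\xi=t-g(t)+L_0$ and leaves with label $\eta=t+g(t)-L_1$. We write $\eta=m(\xi)$ and $\xi=\mu(\eta)$. The ray comes back with label $\xi'=\eta+D$, where $D=L_0+L_1$. Hence $R(\xi)=\mu(\xi-D)$ goes back by one round trip and $P(\eta)=m(\eta+D)$ goes forward by one. Iterating them, as in Ref.~\cite{Cole}, defines
\begin{equation}\label{XY}
X(\xi)=\lim_{N\to\infty}[R^N(\xi)+2NL_0],\qquad Y(\eta)=\lim_{N\to\infty}[P^N(\eta)-2NL_1].
\end{equation}
The limits converge with all derivatives, because $m(\xi)-\xi\mp(L_1-L_0)$ decays exponentially as $\xi\to\pm\infty$. They satisfy $X\circ R=X-2L_0$ and $Y\circ P=Y+2L_1$. The $in$ coordinate $x=X(\xi)$ and the $out$ coordinate $y=Y(\eta)$ of a ray are related by the ray-tracing map
\begin{equation}
y=k(x),\qquad k=Y\circ m\circ X^{-1},\qquad k(x+2L_0)=k(x)+2L_1.
\end{equation}
This is a smooth increasing diffeomorphism, and we write $h=k^{-1}$.

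With $\Omega_I=\pi I/L_0$ and $\omega_J=\pi J/L_1$, the two mode expansions are, up to an additive constant,
\begin{equation}
\chi=\sum_{I\ge1}\frac{a_Ie^{-i\Omega_Ix}+{\rm h.c.}}{\sqrt{4\pi I}}=\sum_{J\ge1}\frac{b_Je^{-i\omega_Jy}+{\rm h.c.}}{\sqrt{4\pi J}}.
\end{equation}
To a periodic function $f(x)=\sum_{n\in\mathbb Z}f_ne^{i\Omega_nx}$ we associate the operator
\begin{equation}
O(f)=\frac{i}{\sqrt\pi}\oint f\,d\chi=\sum_{n\ge1}\sqrt n\,(f_na_n-f_{-n}a_n^\dagger).
\end{equation}
The integral does not depend on the coordinate, so $b_J=O(e^{i\omega_Jk})/\sqrt J$. The norm $\sum|n||f_n|^2$ changes by a bounded factor under a smooth reparametrization of the circle \cite{NS}. Therefore finite combinations of $out$ operators are dense in the space of linear operators with square-summable $in$ coefficients, and conversely.

Fix $J$ and write $\omega=\omega_J$ and $b=b_J=\sum_I(\alpha_Ia_I+\beta_Ia_I^\dagger)$. For complex $z$,
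\begin{equation}
b-zb^\dagger=\sum_I(A_Ia_I+B_Ia_I^\dagger),\qquad A_I=\alpha_I-z\bar\beta_I,\quad B_I=\beta_I-z\bar\alpha_I.
\end{equation}
These coefficients obey $\|A\|^2-\|B\|^2=1-|z|^2$, and they are Fourier coefficients:
\begin{equation}\label{AB}
A_I=\sqrt{I/J}\,f_I,\qquad B_I=-\sqrt{I/J}\,f_{-I},\qquad f=G\circ k,\quad G(y)=e^{i\omega y}+ze^{-i\omega y}.
\end{equation}

\section{Gaussian states and logarithmic negativity}\label{sec:gauss}

The initial state is thermal. We write $r_I=e^{-\Omega_I/T}$, $N_I=r_I/(1-r_I)$ and $\nu_I=2N_I+1$. We use three standard facts on Gaussian states split as $1\times(N-1)$. The partially transposed covariance matrix has at most one symplectic eigenvalue $\tilde\nu$ below one \cite{Serafini}. The logarithmic negativity is $\max(0,-\log\tilde\nu)$ \cite{VW}. It vanishes exactly when the state is separable \cite{WW}.

We define $E_J(T)$ as the increasing limit, as $N\to\infty$, of the negativity of mode $J$ in the reduced state of the first $N$ $out$ modes. The dynamics is never truncated.

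{\it A formula for the negativity:} For $0<\rho<1$ define
\begin{equation}\label{Q}
Q_\rho(z)=\sum_I\Big(\frac{|B_I|^2}{\tau_I}-\tau_I|A_I|^2\Big),\qquad\tau_I=\frac{\rho+r_I}{1+\rho r_I}.
\end{equation}
We claim that
\begin{equation}\label{crit}
\tanh(E_J/2)\le\rho\quad\Longleftrightarrow\quad\min_zQ_\rho(z)\le0.
\end{equation}

To see this, put $\lambda=(1-\rho)/(1+\rho)$, so that $\tau_I=(\nu_I-\lambda)/(\nu_I+\lambda)$. The left side of Eq.~\eqref{crit} says that $\tilde\nu\ge\lambda$ for every $N$. Partial transposition reverses the commutator of mode $J$. By Williamson's theorem and density, the condition is therefore
\begin{equation}\label{ppt}
\langle\{O,O^\dagger\}\rangle+\lambda[O,O^\dagger]\ge2\lambda\big(|[O,b^\dagger]|^2-|[O,b]|^2\big)
\end{equation}
for all $O=\sum(u_Ia_I+v_Ia_I^\dagger)$. The left side of Eq.~\eqref{ppt} is the Hilbert norm
\[
\|O\|_\lambda^2=\sum_I(\nu_I+\lambda)|u_I|^2+(\nu_I-\lambda)|v_I|^2.
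\]
Thus Eq.~\eqref{ppt} says that the functional $[\,\cdot\,,b^\dagger]$ has squared norm at most $1/2\lambda$ with respect to $\|O\|_\lambda^2+2\lambda|[O,b]|^2$. By the Riesz theorem, this squared norm is the minimum over the splittings
\[
[\,\cdot\,,b^\dagger]=[\,\cdot\,,(b-zb^\dagger)^\dagger]+\bar z\,[\,\cdot\,,b]
\]
of the sum of the squared dual norms. The condition becomes
\begin{equation}
\min_z\Big\{\sum_I\Big(\frac{2\lambda|A_I|^2}{\nu_I+\lambda}+\frac{2\lambda|B_I|^2}{\nu_I-\lambda}\Big)+|z|^2\Big\}\le1.
\end{equation}
The two weights are $1-\tau_I$ and $\tau_I^{-1}-1$. Hence the expression in braces is $1+Q_\rho(z)$, which proves Eq.~\eqref{crit}.

The proof applies to any product of thermal inputs, with finitely or infinitely many modes. Since $Q_\rho$ decreases with $\rho$ and with $T$, the negativity is nonincreasing in $T$. Since $Q_\rho(z)>|z|^2-1$, only $|z|<1$ matters.

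{\it Separability implies analyticity:} Let $T>0$. Suppose that a finite nonempty set $S$ of $out$ modes has a positive partial transpose with every finite set of other modes. We show that there is a nonconstant trigonometric polynomial $G$, of period $2L_1$, such that
\begin{equation}\label{ext}
G\circ k\ \text{ extends holomorphically to }\ 0<\Im x<\frac1{2T},
\end{equation}
continuously up to the real axis.

Let $O_S$ be the component of $O$ on the modes in $S$. The hypothesis reads $\langle OO^\dagger\rangle\ge[O_S,O_S^\dagger]$. The infimum of $\langle OO^\dagger\rangle$ at fixed $O_S$ is then a nonzero, positive semidefinite Hermitian form on a finite-dimensional space. Such a form dominates the squared modulus of a nonzero linear functional. Hence there is an operator $d=O(G\circ k)\ne0$, built from the modes in $S$, with $|[O,d^\dagger]|^2\le\langle OO^\dagger\rangle$ for all $O$. Now
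\[
\langle OO^\dagger\rangle=\sum_I(N_I+1)|u_I|^2+N_I|v_I|^2,
\]
so duality gives $\sum_In_I/N_I\le1$, where $n_I=I|f_{-I}|^2$ and $f=G\circ k$. Thus $\sum_II|f_{-I}|^2e^{\Omega_I/T}$ converges. The negative-frequency part of $f$ is then holomorphic for $\Im x<1/2T$, and the remaining part is holomorphic for $\Im x>0$. This proves \eqref{ext}.

For $S=\{J\}$ we may take $G$ as in Eq.~\eqref{AB}, with $|z|<1$. Indeed, if $E_J=0$, the sets $\{z:Q_\rho(z)\le0\}$ are nonempty, compact and nested, so they have a common point. Letting $\rho\to0$ at that point gives $\sum|B_I|^2/r_I<\infty$.

{\it Univalence implies separability:} Suppose that $k$ extends to an injective holomorphic map on the strip $|\Im x|<1/2T$. We show that every quadrature has at least its $out$-vacuum variance. The state of any finite set of $out$ modes is then a Gaussian mixture of coherent states, and so it is fully separable. The argument adapts the area method of univalent function theory \cite{Duren}.

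Let $d$ be a finite combination of the $b_J$. Then $d=O(f)$ with $f=F(e^{i\omega_1k})$ and $F$ a polynomial. For $0<\theta<1/2T$, the curve $e^{i\omega_1k(x+i\theta)}$, $0\le x\le2L_0$, is a Jordan curve that winds once around the origin. Green's theorem gives
\begin{equation}
\sum_{n\in\mathbb Z}n|f_n|^2e^{-2\Omega_n\theta}=\frac1{2\pi i}\oint_{\Im x=\theta}\bar f\,df=\frac1\pi\iint_{\rm interior}|F'|^2\ge0.
\end{equation}
Let $\theta\to1/2T$, and use $1/(N_I+1)=1-r_I$ and $1/N_I=r_I^{-1}-1$. We obtain
\begin{equation}
\sum_{I\ge1}I\Big(\frac{|f_I|^2}{N_I+1}+\frac{|f_{-I}|^2}{N_I}\Big)\le[d,d^\dagger].
\end{equation}
The Cauchy--Schwarz inequality now gives $|[O,d^\dagger]|^2\le\langle OO^\dagger\rangle[d,d^\dagger]$. For $O=d+d^\dagger$ this reads $\langle O^2\rangle\ge[d,d^\dagger]$, and the right side is the $out$-vacuum variance.

{\it General trajectories:} The last two results give a dichotomy. If $k$ is real analytic, all modes are fully separable at high enough temperature. If it is not, $E_J(T)>0$ for every $J$ and every $T$.

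For the first statement, an analytic $k$ has $\Re k'>0$ on a thin strip, so it is injective there. For the second, suppose that $E_J(T)=0$ for some $J$, where by monotonicity we may take $T>0$. Since $|z|<1$, $G'$ has no real zeros. Near each real point, $k=G^{-1}\circ f$ is then holomorphic above the axis and real on it. By Schwarz reflection, $k$ is real analytic.

For example, let $g$ be smooth and nonconstant, with $\dot g=0$ outside $[0,t_f]$ and $t_f<L_0+L_1$. Then $k=m$ on $[0,2L_0]$. Its derivative equals one near $2L_0$ but not everywhere, so $k$ is not analytic. Any such motion leaves every mode entangled at every temperature.

\section{The Hawking partner}\label{sec:partner}

Let $T=0$ and write $b=b^++b^-$, with $b^+=\sum\alpha_Ia_I$ and $b^-=\sum\beta_Ia_I^\dagger$. The partner of Ref.~\cite{HSU} is the mode that commutes with $b$ and $b^\dagger$ and, together with them, spans $b^\pm$ and their adjoints. Nothing below depends on which criterion fixes its annihilation operator. The parameters of the construction are $\|\alpha\|$ and
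\begin{equation}\label{hsu}
|\beta_\parallel|=\frac{|\sum_I\alpha_I\beta_I|}{\|\alpha\|},\qquad|\beta_\perp|^2=\|\beta\|^2-|\beta_\parallel|^2.
\end{equation}
At $T=0$ we have $\tau_I=\rho$, and $Q_\rho$ depends only on these parameters. Hence $E_J(0)$ is also the negativity between the mode and its partner.

Taking commutators with the $out$ operators gives
\begin{equation}\label{bminus}
b^-=\sum_{J'}\big(\langle b_{J'}b_J\rangle\,b_{J'}^\dagger-\langle b_{J'}^\dagger b_J\rangle\,b_{J'}\big).
\end{equation}
The $out$ content of the partner is therefore controlled by one row of the covariance matrix.

\section{Analytic solution for an expanding cavity}\label{sec:cavity}

We now take the trajectory of Refs.~\cite{GGOS,MO}, with $s=\kappa\epsilon$ and $\kappa L_0\ge2$:
\begin{equation}
g(t)=L_0+\frac{s}{2\kappa}+\frac1{2\kappa}\log\frac{\cosh\kappa t}{\cosh(s-\kappa t)}.
\end{equation}
Equivalently, $e^{2\kappa(g-L_0)}=(1+e^{2\kappa t})/(1+e^{2\kappa t-2s})$. Eliminating $t$ gives the law of reflection
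\begin{equation}\label{law}
\sinh\kappa\eta=e^s\sinh\kappa\xi.
\end{equation}

\subsection{Arbitrary accelerations of the boundary}

{\it Complex ray tracing:} Let $\Sigma$ be the strip $|\Im y|<\pi/2\kappa$ and let $\eta_*=i\pi/2\kappa$. Appendix~\ref{app:rays} establishes three properties.

(a) The map $h$ extends to an injective holomorphic map $\Sigma\to\Sigma$, continuous up to the edges.

(b) The maps $X$ and $Y$ extend holomorphically to the half-planes $\Re\xi\le2L_0-3/2\kappa$ and $\Re\eta\ge-D+3/2\kappa$. They preserve the lines containing the edges of $\Sigma$, and
\begin{equation}\label{est}
\begin{split}
|X'-1|,\ 2\kappa|X-\xi|&\le4e^{2\kappa(\Re\xi-2L_0)},\\
|Y'-1|,\ 2\kappa|Y-\eta|&\le4e^{-2\kappa(\Re\eta+D)}.
\end{split}
\end{equation}
We write $Y(\eta_*+t)=\eta_*+\psi(t)$, so that $\psi$ is real for real $t$.

(c) On one period of the upper edge, $\Im h=\pi/2\kappa$ except on the arc $y=\eta_*+\psi(t)$, $|t|<t_1=\kappa^{-1}\arccosh e^s$. On this arc $h$ is an even function of $t$, and $\Im h\ge\theta_c$, with equality at $t=0$. Here
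\begin{equation}\label{thetac}
\theta_c=\Im X\Big(\frac i\kappa\arcsin e^{-s}\Big),\qquad\text{and we define}\quad T_c=\frac1{2\theta_c}.
\end{equation}
Integrating the bound on $X'$ along the imaginary axis gives Eq.~\eqref{Tc}.

{\it Bogoliubov coefficients:} Let $z_0=e^{-\pi\omega/\kappa}$, and let $A^0,B^0$ be the coefficients \eqref{AB} at $z=z_0$. They satisfy an almost exact detailed-balance relation:
\begin{equation}\label{balance}
B_I^0=-e^{-\pi\Omega_I/\kappa}\bar A_I^0+e_I,\qquad\|e\|\le2e^{-4\kappa L_0}\sqrt{1-z_0^2}.
\end{equation}

To prove it, integrate by parts to obtain $f_n=(2\pi in)^{-1}\oint e^{-i\Omega_nh}\,dG$. By (a), the contour can be moved to the upper edge. There $G(\eta_*+t)=2\sqrt{z_0}\cos\omega t$ is real, so for $I\ge1$
\begin{equation}
f_{-I}-e^{-\pi\Omega_I/\kappa}\bar f_I=-\frac1{2\pi iI}\oint K\,dG,\qquad K=e^{i\Omega_Ih}-e^{-\pi\Omega_I/\kappa}e^{i\Omega_I\bar h}.
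\end{equation}
By (c), $K$ vanishes off the arc. On the arc it is even in $t$, and $|K|\le e^{-\Omega_I\theta_c}$. Evenness allows us to subtract $2\sqrt{z_0}\,d\cos\omega t$ from $dG=2\sqrt{z_0}\,d\cos\omega\psi(t)$ without changing the integral.

Put $w=\omega/\kappa$. By Eq.~\eqref{est} and $e^{\kappa t_1}\le2e^s$, the difference has total variation at most
\begin{equation}
2\sqrt{z_0}\,\omega(4+2w)\int_{-t_1}^\infty e^{-2\kappa(t+D)}dt\le V\equiv8\sqrt{z_0}\,w(2+w)e^{-4\kappa L_0}.
\end{equation}
Hence $|e_I|\le Ve^{-\Omega_I\theta_c}/(2\pi\sqrt{IJ})$. Next,
\[
\sum_I\frac{e^{-2\Omega_I\theta_c}}{I}\le\log\Big(1+\frac{L_0}{2\pi\theta_c}\Big)\le\log(1+\kappa L_0e^s)\le\kappa L_1=\frac{\pi J}{w}.
\]
It follows that
\begin{equation}
\frac{\|e\|^2}{1-z_0^2}\le\frac8\pi\,\frac{w(2+w)^2}{\sinh\pi w}\,e^{-8\kappa L_0}\le4e^{-8\kappa L_0}.
\end{equation}
The last step uses $\sinh\pi w\ge\pi w(1+\pi^2w^2/6)$ and $(2+w)^2\le(4+6/\pi^2)(1+\pi^2w^2/6)$. This proves Eq.~\eqref{balance}.

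{\it Quantum entanglement of vacuum:} By (a), the univalence argument of Sec.~\ref{sec:gauss} applies with the roles of $in$ and $out$ exchanged, at temperature $\kappa/\pi=2T_H$. It shows that the covariance matrix of the $in$ vacuum is bounded above by that of the $out$ thermal state at $2T_H$. Put $\bar n_J=(e^{\pi\omega_J/\kappa}-1)^{-1}$. Applying the Cauchy--Schwarz inequality to the difference of the two matrices gives, for $J'\ne J$,
\begin{equation}\label{dom}
\langle b_J^\dagger b_J\rangle\le\bar n_J,\qquad|\langle b_{J'}^\dagger b_J\rangle|,\ |\langle b_{J'}b_J\rangle|\le\sqrt{\bar n_J\bar n_{J'}}.
\end{equation}
The first bound says that $\|\beta\|^2/\|\alpha\|^2\le e^{-\pi\omega/\kappa}$. Thus $Q_\rho(0)\le0$ at $\rho=e^{-\pi\omega/2\kappa}$. This proves Eq.~\eqref{UV} for the vacuum, and by monotonicity for all $T$.

By Eq.~\eqref{bminus}, the second bound shows that the partner of a fixed mode has components $O(e^{-\pi\omega_{J'}/2\kappa})$ on the $out$ modes $J'$. This proves, in a quantitative form, the observation of Ref.~\cite{MO} that purification involves low energies.

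{\it Thermal states above twice the Hawking temperature:} By monotonicity it is enough to take $T=2T_H$, for which $r_I=e^{-\pi\Omega_I/\kappa}$. Equation~\eqref{balance} and the Cauchy--Schwarz inequality give
\begin{equation}
|B_I^0|^2\le\tau_I\Big(r_I|A_I^0|^2+\frac{|e_I|^2}{\tau_I-r_I}\Big).
\end{equation}
Moreover, $\tau_I-r_I\ge\rho(1-r_1)$ and $\|A^0\|^2\ge1-z_0^2$. Therefore
\begin{equation}
Q_\rho(z_0)\le\frac{\|e\|^2}{\rho(1-r_1)}-\rho(1-r_1)(1-z_0^2).
\end{equation}
This is nonpositive for $\rho=2e^{-4\kappa L_0}/(1-r_1)$. Since $(1-r_1)^{-1}\le1+\kappa L_0/\pi^2$, we have $\rho\le1.21\,\kappa L_0e^{-4\kappa L_0}<10^{-3}$. Equation~\eqref{crit} now gives Eq.~\eqref{small}.

{\it The critical temperature:} We prove a stronger statement than item 3. For $T\ge T_c$, every finite set of $out$ modes is in a mixture of coherent states. For $T<T_c$, every finite nonempty set of $out$ modes has a nonpositive partial transpose with some finite set of other modes.

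Consider $e^{i\Omega_1h}$ on the cylinder $0\le\Im y\le\pi/2\kappa$, with $y$ taken modulo $2L_1$. It maps the lower boundary once around the unit circle. By (c), it maps the upper boundary into the closed disc of radius $e^{-\Omega_1\theta_c}$. By the argument principle, it attains every point of the annulus between them. Hence $h(\Sigma)$ contains the strip $|\Im x|<\theta_c$, and $k=h^{-1}$ is holomorphic and injective on that strip. The statement for $T\ge T_c$ follows from Sec.~\ref{sec:gauss}.

Now let $0<T<T_c$ and suppose that the statement fails. Then \eqref{ext} provides a nonconstant trigonometric polynomial $G$ such that $f=G\circ k$ is holomorphic for $0<\Im x<1/2T$, with $1/2T>\theta_c$. Continue the identity
\begin{equation}\label{ident}
f(X(\mu(\eta)))=G(Y(\eta))
\end{equation}
from $\eta=0$ to $\eta_*$ along the imaginary axis. On this path $\mu(it)=(i/\kappa)\arcsin(e^{-s}\sin\kappa t)$. Since $\Re X'>0$, the argument of $f$ has imaginary part in $(0,\theta_c]$ for $t>0$, so the continuation is allowed. By Eq.~\eqref{law}, $\mu$ is holomorphic near $\eta_*$ and even about it. Hence $H(t)=G(\eta_*+\psi(t))$ is even near $t=0$.

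On the upper edge, the relation $Y\circ P=Y+2L_1$ reads
\begin{equation}
\psi(t)=\psi\big(\kappa^{-1}\arccosh[e^s\cosh\kappa(t+D)]\big)-2L_1.
\end{equation}
The right side extends $\psi$ to a real-analytic function on $\mathbb R$ that is even about $t=-D$. So $H$ is even about both $0$ and $-D$, and is therefore periodic.

Since $\psi(t)-t\to0$ as $t\to+\infty$, the function $H(t)-G(\eta_*+t)$ tends to zero. It is a difference of two continuous periodic functions, hence almost periodic, so it vanishes identically. Choose an interval on which $G(\eta_*+t)$ is injective, and translate it by a large multiple of $2L_1$. On a smaller interval inside it we must have $\psi(t)=t$. By analyticity $\psi(t)=t$ everywhere, which contradicts evenness about $-D$. The case $T=0$ follows too, because $\langle OO^\dagger\rangle$ increases with $T$.

\subsection{Large accelerations of the boundary}

We now prove Eq.~\eqref{main}. Set $\kappa=1$, fix $p$ and $T<2T_H=1/\pi$, and put
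\[
\Lambda=\log L_0,\qquad\delta=\frac{\log L_0}{L_0}.
\]
All estimates are uniform for $|z|\le1$, for $\omega$ in a compact subset of $(0,\infty)$, and for $\rho$ in a compact subset of $(0,1]$. We write $\tau(\Omega)$ for the weight in Eq.~\eqref{Q} at frequency $\Omega$.

{\it Low $in$ frequencies:} Away from $x=0$ modulo $2L_0$, the map $k$ is almost a translation. Appendix~\ref{app:low} shows that, as a consequence, the terms of Eq.~\eqref{Q} with $\Omega_I\le\Lambda$ add up to
\begin{equation}\label{low}
Q^<_\rho(z)=(1-p)\Big(\frac{|z|^2}{\tau(\omega)}-\tau(\omega)\Big)+O(\delta).
\end{equation}

{\it High $in$ frequencies:} Let $\|\cdot\|_>$ be the norm restricted to $\Omega_I>\Lambda$. At $\rho=1$ all weights equal one and $Q_1(z_0)=z_0^2-1$. Equations~\eqref{low} and \eqref{balance} then give
\begin{align*}
\|A^0\|_>^2-\|B^0\|_>^2&=p(1-z_0^2)+O(\delta),\\
\|B^0\|_>&\le L_0^{-\pi}\|A^0\|_>+2e^{-4L_0}.
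\end{align*}
Hence $\|A^0\|_>^2=p(1-z_0^2)+O(\delta)$ and $\|B^0\|_>=O(\delta)$. For general $z$,
\begin{equation}
A=\frac{(1-zz_0)A^0+(z_0-z)\bar B^0}{1-z_0^2},\qquad B=\frac{(z_0-z)\bar A^0+(1-zz_0)B^0}{1-z_0^2}.
\end{equation}
In this range $\tau_I=\rho+O(L_0^{-\pi})$. Adding the two ranges, we find $Q_\rho=Q_\rho^\infty+O(\delta)$, where
\begin{equation}\label{Qinf}
Q_\rho^\infty(z)=(1-p)\Big(\frac{|z|^2}{\tau(\omega)}-\tau(\omega)\Big)+\frac p{1-z_0^2}\Big(\frac{|z-z_0|^2}\rho-\rho|1-zz_0|^2\Big).
\end{equation}

{\it Quantum entanglement for thermal states:} Equation~\eqref{Qinf} is exactly the function \eqref{Q} of the mode
\begin{equation}\label{bs}
b^\infty=\sqrt{1-p}\;a_1+\sqrt p\;\frac{a_2+z_0a_2^\dagger}{\sqrt{1-z_0^2}}
\end{equation}
in a two-mode system, where $a_1$ is thermal at frequency $\omega$ and $a_2$ is in the vacuum. This is one output of a beam splitter, whose entangling power is well understood \cite{WEP}. The inputs have covariance matrices $\nu\,{\rm diag}(1,1)$ and ${\rm diag}(\nu_*,1/\nu_*)$, with $\nu=\coth(\omega/2T)$ and $\nu_*=\coth(\omega/4T_H)$.

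The output covariance matrix has determinant $\nu^2$ and off-diagonal block
\[
C=\sqrt{p(1-p)}\,{\rm diag}(\nu_*-\nu,\,1/\nu_*-\nu).
\]
The standard two-mode formula \cite{VW} gives $\tilde\nu^2+\nu^2/\tilde\nu^2=1+\nu^2-4\det C$. Since $\nu<\nu_*$, the negativity $E^\infty=-\log\tilde\nu$ is positive and satisfies
\begin{equation}
\cosh(2E^\infty+\log\nu)=\cosh\log\nu+4p(1-p)(\cosh\log\nu_*-\cosh\log\nu).
\end{equation}
Because $\cosh\log\coth(u/2)=\coth u$, this is the leading term of Eq.~\eqref{main}.

It remains to control the error. By Eq.~\eqref{crit}, $\min_{|z|\le1}Q_\rho^\infty$ vanishes at $\rho=\tanh(E^\infty/2)$, which is bounded away from $0$ and $1$. This minimum decreases with $\rho$ at a rate bounded away from zero: the term $-(1-p)\tau(\omega)$ does so, and the other terms are nonincreasing. A uniform error $O(\delta)$ thus moves the zero by $O(\delta)$. This completes the proof of Eq.~\eqref{main}.

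{\it Quantum entanglement of vacuum:} Restore $\kappa$ and let $n_H=(e^{2\pi\omega/\kappa}-1)^{-1}$. At $T=0$, Eq.~\eqref{main} gives the Hawking-partner negativity
\begin{equation}\label{vac}
\sinh^2E_J(0)=\frac{4\epsilon L_0}{(L_0+\epsilon)^2}\,n_H+O(\delta).
\end{equation}
Comparing the coefficients of $Q_\rho$ and $Q_\rho^\infty$ as polynomials in $z$ and $\bar z$, we get $\|\beta\|^2=pn_H$ and $\sum\alpha_I\beta_I=p\sqrt{n_H(1+n_H)}$, up to $O(\delta)$. By Eq.~\eqref{hsu},
\begin{equation}\label{ratio}
\frac{|\beta_\parallel|^2}{|\beta_\perp|^2}=\frac\epsilon{L_0}(1+n_H)+O(\delta).
\end{equation}
Without a cutoff, one-mode squeezing is therefore not negligible in the thermal band.

\section{Discussion and conclusions}\label{sec:concl}

We have obtained the entanglement between one mode and the rest of an expanding cavity in the full field theory. Equation~\eqref{bs} has a simple reading. A fraction $1-p$ of the mode lies on rays that met the boundary almost at rest, and these carry the initial thermal noise. The remaining fraction comes from $in$ frequencies far above $T$, which are in the vacuum. The black-hole and white-hole phases emit quanta and partners at the same frequency, so a standing wave sees them as one-mode squeezing. At $T=2T_H$ the thermal noise matches that squeezing, for all frequencies at once.

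The two thresholds play different roles. For $L_0=1$, $\kappa=33.3$ and $\epsilon=0.375$, as in Ref.~\cite{MO}, they are $2T_H\approx10.6$ and $T_c\approx4.4\times10^6$ in natural units. Between them every mode is entangled, but Eq.~\eqref{small} bounds its negativity by $10^{-55}$. So $2T_H$ is the threshold that matters in practice. The exact threshold $T_c\approx\pi T_He^{\kappa\epsilon}$ is of the order of the Hawking temperature times the largest redshift. It is fixed by a complex singularity of the ray-tracing map, and by Sec.~\ref{sec:gauss} it becomes infinite under any perturbation that destroys analyticity.

Our results confirm that entanglement decreases toward the ultraviolet and that the partners have low energy. They differ from the truncated simulations in three respects: the critical temperature is finite, the decay with frequency is at least exponential, and $\beta_\parallel$ is not small. A natural explanation is that $in$ frequencies up to about $\kappa e^s\approx9\times10^6$ take part in the example above, whereas $N=1024$ modes reach about $3\times10^3$. Consistently, the fitted spectrum of Ref.~\cite{MO}, with its greybody factor replaced by $1/2$ and summed over all $s$ e-folds, gives our value $\|\beta\|^2=pn_H$. We have not analyzed the truncated equations, so this explanation is an interpretation and not a derived result.

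Several questions remain open. We have not computed the constant in the error term of Eq.~\eqref{main}, which contains any oscillations in frequency. We have not treated squeezed initial states. The value $2T_H$ relies on the time symmetry of the motion, and asymmetric trajectories need a separate analysis. Finally, a superconducting cavity is dispersive well below $\kappa e^s$ unless $s$ is moderate. The bounds \eqref{small} and \eqref{UV} hold for every $s$, but a comparison with experiment will require including that dispersion.

\appendix

\section{Ray tracing in the complex plane}\label{app:rays}

{\it Injectivity:} The function $\sinh\kappa\eta$ maps $\Sigma$ conformally onto the plane minus the rays $\pm i[1,\infty)$. Multiplication by $e^{-s}$ maps this domain into itself. Hence
\[
\mu(\eta)=\kappa^{-1}\arcsinh(e^{-s}\sinh\kappa\eta)
\]
is an injective holomorphic self-map of $\Sigma$, and so is every composition of $\mu$ with real translations. Such maps form a normal family. By the theorems of Vitali and Hurwitz, a nonconstant limit of them on the real axis extends to a map of the same kind.

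This applies first to $X$, by Eq.~\eqref{XY}. It then applies to $h$, because on the real axis
\begin{equation}
h(y)=\lim_{N\to\infty}\big[X(\mu(y+2NL_1))-2NL_0\big].
\end{equation}
This identity follows from $X\circ\mu=h\circ Y$, the quasiperiodicity of $h$, and $Y(\eta)-\eta\to0$ as $\eta\to+\infty$.

{\it Estimates:} Put $q=e^{-2s}$. Differentiating Eq.~\eqref{law} gives
\begin{align}
\mu'(\eta)&=\Big[1+\frac{4(1-q)Z}{(1+qZ)^2}\Big]^{-1/2},&Z&=e^{2\kappa(\eta+\epsilon)},\\
m'(\xi)&=\Big[1-\frac{4(1-q)Z}{(1+Z)^2}\Big]^{-1/2},&Z&=e^{-2\kappa\xi}.
\end{align}
For $|Z|\le e^{-3}$, both expressions are holomorphic and differ from one by at most $3|Z|$. Integrating,
\begin{equation}\label{mest}
|\mu(\eta)-\eta-\epsilon|\le\frac{3|Z|}{2\kappa},\qquad|m(\xi)-\xi-\epsilon|\le\frac{3|Z|}{2\kappa},
\end{equation}
each with its own $Z$. These differences are real for real $Z$, so the edge lines of $\Sigma$ are preserved.

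Each iteration of $R$ or $P$ multiplies the corresponding $|Z|$ by at most $e^{-4\kappa L_0+0.15}<4\times10^{-4}$. The products for $X'$ and $Y'$ therefore converge and give $|X'-1|,|Y'-1|\le4|Z|$. Integrating once more gives the rest of Eq.~\eqref{est}. This proves (b).

{\it The upper edge:} Since $\Re Y'>0$ and the edges are preserved, $Y$ maps the part of $\Sigma$ in its half-plane into $\Sigma$. The identity $h\circ Y=X\circ\mu$ holds there by analytic continuation. One period of the upper edge is $Y(\eta_*+t)$ with $-L_1\le t\le t_+$, where
\[
\eta_*+t_+=P(\eta_*-L_1)=m(\eta_*+L_0).
\]
This interval contains $[-t_1,t_1]$. On it $\Re\mu\le L_0$, so (b) applies to both $X$ and $Y$. The boundary values of $\mu$ are
\begin{equation}
\mu(\eta_*+t)=\begin{cases}\dfrac i\kappa\arcsin(e^{-s}\cosh\kappa t),&|t|\le t_1,\\[2mm]
\eta_*+\dfrac{\sgn t}\kappa\arccosh(e^{-s}\cosh\kappa t),&|t|\ge t_1.\end{cases}
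\end{equation}
The map $\mu$ is continuous up to the edge and $Y$ is locally invertible there. So $h$ is continuous up to the upper edge, and by reflection up to the lower one. This completes (a).

For $|t|\ge t_1$, the point $X(\mu(\eta_*+t))$ lies on the upper edge. For $|t|\le t_1$ it is even in $t$. Its imaginary part increases with $|t|$ because $\Re X'>0$, and it equals $\theta_c$ at $t=0$. This proves (c).

\section{The contribution of low $in$ frequencies}\label{app:low}

We prove Eq.~\eqref{low}, with $\kappa=1$. Equations~\eqref{est} and \eqref{mest}, together with the oddness of $m$, give
\begin{equation}
k(x)=x+\epsilon\sgn x+O(e^{-2|x|}),\qquad2\le|x|\le L_0.
\end{equation}
Since $e^{2i\omega L_1}=1$, the periodic extension of $e^{i\omega(x+\epsilon\sgn x)}$ from $[-L_0,L_0]$ equals $e^{i\omega(x+\epsilon)}$ on $(0,2L_0)$. Its Fourier coefficients $c_n$ satisfy
\begin{equation}\label{cn}
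\sum_n|c_n|^2=1,\qquad|c_n|\le\min\Big(1,\frac1{L_0|\Omega_n-\omega|}\Big).
\end{equation}
We can thus write $f_n=c_n+z\bar c_{-n}+\zeta_n$. The remainder has bounded $L^1$ and $L^2$ norms over one period, so $\sup|\zeta_n|$ and $\sum|\zeta_n|^2$ are both $O(1/L_0)$.

From now on sums run over $|\Omega_n|\le\Lambda$. They contain $O(\Lambda L_0)$ terms, and Eq.~\eqref{cn} gives $\sum|c_n|=O(\log L_0)$. By Eq.~\eqref{AB},
\begin{equation}
Q_\rho^<(z)=\frac{1-p}\omega\sum U(\Omega_n)|f_n|^2,\qquad
U(\Omega)=\begin{cases}-\Omega\,\tau(\Omega),&\Omega\ge0,\\|\Omega|/\tau(|\Omega|),&\Omega<0.\end{cases}
\end{equation}
The function $U$ is uniformly Lipschitz and $U(0)=0$. We expand $|f_n|^2$ and estimate four kinds of terms, with $C$ denoting a constant.
\begin{enumerate}
\item We have $\sum|\Omega_n-\omega||c_n|^2\le L_0^{-1}\sum|c_n|=O(\delta)$, and the omitted frequencies carry weight $O(1/L_0)$. Hence $\sum U(\Omega_n)|c_n|^2=U(\omega)+O(\delta)$. Likewise, $\sum U(\Omega_n)|c_{-n}|^2=U(-\omega)+O(\delta)$.
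\item For $n>0$ we have $\Omega_n|c_{-n}|\le1/L_0$. Hence $\sum|\Omega_n||c_nc_{-n}|=O(\delta)$.
\item We have $\sum|\Omega_n||c_{\pm n}||\zeta_n|\le CL_0^{-1}\sum(|\Omega_n-\omega|+\omega)|c_n|=O(\delta)$.
\item We have $\sum|\Omega_n||\zeta_n|^2\le C\Lambda/L_0=O(\delta)$.
\end{enumerate}
Therefore $Q_\rho^<(z)=(1-p)[U(\omega)+|z|^2U(-\omega)]/\omega+O(\delta)$, which is Eq.~\eqref{low}.

\end{document}
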